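# Exact resonances and persistent long-range Lyapunov scaling for quasiperiodic nonlinear unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly nonlinear unitary circuit maps with the quasiperiodic phases $\epsilon_n=-\alpha n$. Recent computations found that their crossover from long-range to short-range Lyapunov scaling occurs at an anomalously small localization length $\xi$ [arXiv:2607.14549]. We identify exact four-wave resonances as a mechanism for this delay and prove two consequences. First, for every $\xi$ the finite-time Lyapunov spectrum is governed, as the nonlinearity $g$ vanishes, by a resonant Hamiltonian that does not contain $g$. Second, for arbitrarily small $\xi$ there are ergodic states of bounded amplitude whose largest exponent and entropy per site are both of order $ge^{-1/\xi}$. Their rescaled Kolmogorov–Sinai entropy is bounded below uniformly in $g$, $\xi$ and the system size. On a ring with Anderson disorder, all exponents of all states are $o(g)$.

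## I. Introduction

Thermalization slows down as a many-body system approaches an integrable limit. The Lyapunov spectrum measures this slowing down without a choice of observable, and computations show two types of scaling [1]. For a long-range network (LRN) of actions, a finite fraction of the exponents stays comparable to the largest one. For a short-range network (SRN), the spectrum divided by its largest exponent collapses to zero.

Localization limits the range over which normal modes interact, and Anderson disorder indeed drives a crossover from LRN to SRN scaling [2]. Zhang, Dietz and Flach [3] replaced the disorder by a quasiperiodic phase and found the crossover strongly delayed. For 100 unit cells their extrapolation places it near $\xi=0.1$, against $\xi\approx1.5$ for disorder. They suggested long-range correlations of the eigenvectors as a possible cause.

A phase linear in the site index describes an electric quantum walk [4], which is localized for almost every field [5]. For continuous-time Stark ladders it is known that the equidistant spectrum produces exact resonances, and the resulting chaos has been observed numerically [6,7]. The associated dipole-conserving effective Hamiltonians are also known [8]. Chaotic orbits of two coupled pendula have been constructed variationally [9,10]. Those constructions concern a fixed number of degrees of freedom, whereas Lyapunov scaling requires estimates uniform in the system size.

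Here we prove such estimates for the circuit of Ref. [3]. We first introduce the model and solve its linear limit. We then derive the scaling limit of the Lyapunov spectrum and compare it with the disordered case (Theorem 1). Our main result, Theorem 2, gives states with LRN scaling at infinite times for arbitrarily strong localization. These states are constructed variationally, and we do not claim that they are the thermal state.

## II. Model

Let $0<\theta<\pi/2$ and $s=\sin\theta=e^{-1/\xi}$. Consider the rotation
$$(\psi_n,\psi_{n+1})\mapsto(\cos\theta\,\psi_n+s\psi_{n+1},\;-s\psi_n+\cos\theta\,\psi_{n+1}).$$
The operator $\hat C$ applies it first to all pairs with $n$ odd and then to all pairs with $n$ even. One time step is
$$F=\hat G\hat U,\qquad \hat U=\hat Q\hat C,\qquad(\hat Q\psi)_n=e^{i\epsilon_n}\psi_n,\qquad(\hat G\psi)_n=e^{ig|\psi_n|^2}\psi_n .\tag{1}$$
Since $\hat G$ and $\hat Q$ commute, this is the map of Ref. [3].

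In the quasiperiodic case $\epsilon_n=-\alpha n$ with $\alpha=\pi(\sqrt5-1)/2$. We write $q^a=e^{-i\alpha a}$. As $\alpha/2\pi$ is a quadratic irrational,
$$|1-q^j|\ge c/|j|\qquad(j\ne0).\tag{2}$$
In the disordered case the $\epsilon_n$ are independent and uniform on $[0,2\pi]$.

We take $2N$ sites with $\sum_{n=1}^{2N}|\psi_n|^2=N$, and close the chain in one of two ways.

* The **periodic ring** of Ref. [3] has $\psi_{n+2N}=\psi_n$. In the quasiperiodic case its potential has a seam with mismatch $\delta\in[-\pi,\pi]$, defined by $q^{2N}=e^{i\delta}$.
* The **flux ring** has no seam. It consists of the configurations of the infinite quasiperiodic lattice with $\psi_{n+2N}=e^{i\Phi}\psi_n$. One step sends $\Phi$ to $\Phi-2N\alpha$, so $F$ is a diffeomorphism of $S^1\times S^{4N-1}$.

Below, $c$ and $C$ are positive constants that may change from line to line.

## III. Localization in quasiperiodic unitaries

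We need the linear spectrum exactly, since an error that does not vanish with $g$ would eventually destroy the resonances.

**Lemma 1.** *On the infinite lattice, for every $\theta$, there is a unitary $\hat W$ commuting with translation by two sites such that*
$$\hat U\hat W=\hat W\hat D,\qquad\hat D=\operatorname{diag}(q^m)_{m\in\mathbb Z}.$$
*For each $s_1\in(s,1)$ we have $|W_{nm}|\le Cs_1^{|n-m|}$. Near $\theta=0$, $\hat W$ is analytic in $\theta$ in an exponentially weighted norm, and*
$$(\hat Wb)_n=b_n+\theta(\zeta b_{n-1}-\bar\zeta b_{n+1})+O(\theta^2),\qquad\zeta=(1-\bar q)^{-1}.\tag{3}$$

*Proof.* We first solve $\hat U\psi=\psi$. For even $n$ put $Y_n=\psi_n$. For odd $n$ put $Y_n=\cos\theta\,\psi_n+s\psi_{n+1}$, which is the amplitude after the first layer of rotations. The eigenvalue equation is then equivalent to
$$(1-q^n)Y_n=s(Y_{n+1}-qY_{n-1})\quad(n\text{ odd}),\qquad(q^{-n}-1)Y_n=s(Y_{n+1}-Y_{n-1})\quad(n\text{ even}).$$
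Set $Y_n=q^{1/4}f_n$ for odd $n$ and $Y_n=q^{n/2}f_n$ for even $n$. With $[n]=q^{-n/2}-q^{n/2}$, both equations become
$$[n]f_n=sq^{1/4}(f_{n+1}-f_{n-1}).$$
This recurrence is solved by the series of $q$-Bessel type
$$f_n=\sum_{\substack{k,l\ge0\\ l-k=n}}\frac{(-sq^{1/4})^{k+l}\,q^{-kl/2}}{[k]!\,[l]!},\qquad[k]!=[1]\cdots[k].\tag{4}$$
To check this, multiply each term by $[l-k]=q^{k/2}[l]-q^{l/2}[k]$.

Under condition (2), $|[k]!|^{1/k}\to1$ [11]. Hence (4) is analytic in $|s|<1$ and is $O(s_1^{|n|})$. It is nonzero at $s=0$. If it vanishes for all $n$ at some $s$, we use its first nonvanishing $s$-derivative, which solves the same recurrence there. Normalization gives an eigenvector $\phi_0$ with eigenvalue 1.

The antiunitary $(\hat J\psi)_n=(-1)^n\bar\psi_{1-n}$ commutes with $\hat C$ and satisfies $\hat U\hat J=q\hat J\hat U$. Thus $\phi_1=-\hat J\phi_0$ has eigenvalue $q$. Translation by two sites multiplies eigenvalues by $q^2$, which gives $\phi_m$ for all $m$.

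The eigenvalues are distinct, so the matrix $\hat W$ with columns $\phi_m$ is an isometry. In Fourier space it is a $2\times2$ matrix multiplier, and hence it is unitary. Expanding (4) gives (3). ∎

Consequently, every quartet of modes with $m_1+m_2=m_3+m_4$ is exactly resonant, however small $\xi$ is.

### A. Comparison with disorder-induced localization

**Lemma 2.** *On a periodic ring with $N\ge2$ and almost every realization of the disorder, the eigenvalues of $\hat U$ satisfy $\lambda_i\lambda_j\ne\lambda_k\lambda_l$ unless $\{i,j\}=\{k,l\}$.*

*Proof.* The product of $\lambda_i\lambda_j-\lambda_k\lambda_l$ over all nontrivial quartets is symmetric in the eigenvalues. It is therefore a polynomial in $z_n=e^{i\epsilon_n}$. It suffices to show that this polynomial is nonzero for some complex $z_n$.

By the Cauchy–Binet formula, the leading principal minors of $\hat C$ equal $\cos^2\theta$, except for the full determinant, which is 1. Take $z_n=a^{-2^n}$ with $a\to\infty$. The $k$th elementary symmetric function of the eigenvalues is then asymptotic to a nonzero multiple of $z_1\cdots z_k$. Ordering the eigenvalues by modulus gives $|\lambda_k|\asymp z_k$. Since $2^i+2^j$ determines $\{i,j\}$, no factor vanishes for large $a$. ∎

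## IV. Lyapunov spectra

Let $\Lambda_i(t,\psi)$, $i=1,\dots,4N$, be $1/t$ times the logarithms of the singular values of $DF^t(\psi)$, in decreasing order. On the flux ring the derivative is taken at fixed $\Phi$. For an ergodic invariant probability measure $\mu$, their limits are the Lyapunov exponents $\Lambda_i$. At most $2N$ of these are positive. As in Ref. [3], the rescaled Kolmogorov–Sinai (KS) entropy is
$$\kappa=\frac1{2N\Lambda_1}\sum_{\Lambda_i>0}\Lambda_i .$$

The map $\hat G$ is the time-$g$ flow of $\dot\psi=i\,\partial H/\partial\bar\psi$ with $H=\frac12\sum_{n=1}^{2N}|\psi_n|^4$. On the flux ring, write $\psi(t)=\hat W\hat D^tb(t)$. This substitution is unitary, and the twist of $b$ does not change with time. The step from $b(t-1)$ to $b(t)$ is the time-$g$ flow of
$$H_t(b)=H(\hat W\hat D^tb)=\sum_{j\in\mathbb Z}q^{jt}H^{(j)}(b).\tag{5}$$
Here $H^{(j)}$ collects the monomials $\bar b_{m_1}\bar b_{m_2}b_{m_3}b_{m_4}$ with $m_3+m_4-m_1-m_2=j$. We call $H^{(0)}$ the resonant Hamiltonian.

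We measure vectors in the sup norm and matrices in the associated operator norm. Estimates are made on a fixed complex ball on which $b$ and $\bar b$ are independent variables. Cauchy's inequality then turns a bound on a gradient into a bound on the Hessian on a smaller ball. By Lemma 1, $\|\nabla H^{(j)}\|\le Ce^{-c|j|}$ independently of $N$.

**Lemma 3.** *Consider the flux ring, or a quasiperiodic periodic ring with $|\delta|\le g^2$. Orbits of $F$ correspond to samples at $\tau=gt$ of a Hamiltonian flow in the mode amplitudes $b$. A symplectic, norm-preserving change of variables $\mathcal T_\tau=\mathrm{id}+O(g)$ brings its Hamiltonian to the form*
$$H^{(0)}(b)+R_0(b,\tau),\qquad\nabla R_0=O(g).\tag{6}$$
*The bounds are independent of $N$ and $\tau$, and are uniform for small $\theta$.*

*Proof.* On the flux ring, set $\mathsf H(b,\tau)=H_t(b)$ for $g(t-1)<\tau\le gt$, and let
$$\chi(b,\tau)=\int_0^\tau(\mathsf H-H^{(0)})\,d\tau'.$$
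Summing geometric series and using (2) gives $\nabla\chi=O(g)$ for all $\tau$.

Let $\mathcal T_\tau$ be the time-one flow of $\chi(\cdot,\tau)$. It preserves the norm because $\chi$ is invariant under a global phase. Write $X_f$ for the Hamiltonian vector field of $f$. Then $D\mathcal T_\tau=1+O(g)$ and $\partial_\tau\mathcal T_\tau=X_{\mathsf H}-X_{H^{(0)}}+O(g)$. The transformed field is Hamiltonian and equals
$$D\mathcal T_\tau^{-1}\,(X_{\mathsf H}\circ\mathcal T_\tau-\partial_\tau\mathcal T_\tau)=X_{H^{(0)}}+O(g).$$

On the periodic ring put $q_1=qe^{-i\delta/2N}$, so that $q_1^{2N}=1$, and let $\hat D_1=\operatorname{diag}(q_1^m)$. Replacing the phases $q^n$ by $q_1^n$ changes $\hat U$ by $O(\delta)$. Lemma 1 says that $(\hat C\hat W)_{nm}=q^{m-n}W_{nm}$. The decay of $W_{nm}$ therefore gives
$$\hat W^{-1}\hat U\hat W=\hat D_1e^{i\hat B},\qquad\hat B=\hat B^\dagger=O(g^2).$$

Now write $\psi(t)=\hat W\hat D_1^tb(t)$. Each step is $e^{i\hat B_t}$, with $\hat B_t$ a diagonal conjugate of $\hat B$, followed by the flow of (5) with $q_1$ in place of $q$. This composition is generated by
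$$g^{-1}\langle b,\hat B_tb\rangle+H_t\big(e^{i(t-\tau/g)\hat B_t}b\big),$$
whose gradient differs from that of $H_t$ by $O(g)$. Inequality (2) persists for $q_1$ when $|j|\le g^{-1/2}$. The remaining harmonics are $O(g)$, so we omit them from $\chi$ and proceed as before. ∎

**Theorem 1.** *Fix $N\ge2$ and any $\xi>0$.*

*(a) On the flux ring, let $\lambda_i(\tau,b)$ be the finite-time exponents of the flow of $H^{(0)}$. For each $\tau>0$, uniformly over all initial conditions,*
$$\Lambda_i(\lfloor\tau/g\rfloor,\psi)=g\,\lambda_i(\tau,\hat W^{-1}\psi)+O(g^2).$$

*(b) For almost every realization of the disordered ring, $\sup_\mu\Lambda_1=o(g)$ as $g\to0$.*

*Proof.* The norm is conserved, so orbits stay in a fixed ball. By (6) and Gronwall's inequality, the flow and its derivative differ from those of $H^{(0)}$ by $O(g)$ up to time $\tau$. The unitary factors $\hat W\hat D^t$ do not change singular values. This proves (a).

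For disorder, diagonalize $\hat U$ and repeat the proof of Lemma 3 with finitely many harmonics. By Lemma 2, the time-independent part of the Hamiltonian depends only on the actions $|b_m|^2$. The derivative of its flow is therefore bounded by $C(1+\tau)$. For small $g$ this gives $\|DF^{\lfloor\tau/g\rfloor}\|\le2C(1+\tau)$ on the whole sphere. By submultiplicativity,
$$\limsup_{g\to0}\ \sup_\mu\frac{\Lambda_1}{g}\le\frac{\ln[2C(1+\tau)]}{\tau}.$$
Letting $\tau\to\infty$ proves (b). ∎

Part (a) includes thermal initial conditions. It shows that $g$ only sets the unit of time, which is the type of data collapse seen in Fig. 5(b) of Ref. [3]. For disorder the limiting flow is integrable. It remains to show that the quasiperiodic system retains chaos at order $g$, for all times and in a finite fraction of its degrees of freedom.

## V. Scaling results

**Theorem 2.** *There are positive constants $\theta_0,c_0,c_1,C_1$ with the following property. Let $0<\theta\le\theta_0$ and $0<g\le c_0\theta^2$, and let $N$ be even. Take the flux ring, or a quasiperiodic periodic ring with $|\delta|\le g^2$. Then $F$ has an ergodic invariant probability measure $\mu$, supported in $\max_n|\psi_n|^2\le1$, whose KS entropy $h_\mu$ and exponents satisfy*
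$$c_1g\theta N\le h_\mu\le\sum_{\Lambda_i>0}\Lambda_i,\qquad\tfrac12c_1g\theta\le\Lambda_1\le C_1g\theta .\tag{7}$$
*In particular, with $\kappa_0=c_1/4C_1$,*
$$\kappa\ge\kappa_0,\qquad\Lambda_i\ge\kappa_0\Lambda_1\quad\text{for }i\le2N\kappa_0 .\tag{8}$$

The condition on $\delta$ holds for a set of even $N$ of positive density, which includes all large even Fibonacci numbers. Since $\theta\asymp e^{-1/\xi}$, Eq. (8) is LRN scaling with a constant that does not deteriorate as $g\to0$, $\xi\to0$ or $N\to\infty$.

The proof reduces the circuit to weakly interacting blocks of four rotors. For one block define
$$V=2-\cos(\varphi_1-2\varphi_2+\varphi_3)-\cos(\varphi_2-2\varphi_3+\varphi_4).$$
The following statement is proved in Appendix A.

**Proposition.** *There are absolute constants $P,\eta,d_0,h_0>0$ with the following property. For $L$ blocks and time variable $\sigma$, let*
$$K=\tfrac12|p|^2-\sum_{\rm blocks}V+R(p,\varphi,\sigma),\qquad p,\varphi\in\mathbb R^{4L}.\tag{9}$$
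*Assume that $R$ is smooth in $(p,\varphi)$, $2\pi$-periodic in each angle, and piecewise continuous in $\sigma$. Assume that its gradient and Hessian have norm at most $\eta$ for $\|p\|_\infty\le P+1$.*

*Then, for arbitrarily large $T$, there are at least $e^{h_0LT}$ solutions on $[0,T]$ with $\|p\|_\infty\le P$ and $\sum_mp_m(0)=0$. Any two of them differ at some time by at least $d_0$ in some angle modulo $2\pi$.*

*Proof of Theorem 2.* On the flux ring we start at $\Phi=0$, so that $b$ is periodic. Write $b_m=\sqrt{I_m}\,e^{i\vartheta_m}$ and $\Delta\vartheta_m=\vartheta_{m-1}-2\vartheta_m+\vartheta_{m+1}$.

Insert (3) into (5). No term of order $\theta$ is resonant. At order $\theta^2$, the only resonant terms that depend on the angles are $-\theta^2|\zeta|^2\bar b_m^2b_{m-1}b_{m+1}$ and their conjugates. Hence
$$H^{(0)}=\tfrac12\sum_mI_m^2+\theta^2h(I)-4\nu^2\sum_mI_m\sqrt{I_{m-1}I_{m+1}}\cos\Delta\vartheta_m+O(\theta^3),\qquad\nu^2=\frac{\theta^2}{8\sin^2(\alpha/2)}.\tag{10}$$
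Here $h$ has a bounded gradient, and the error term refers to the gradient.

Choose reference actions of period four,
$$(A_1,A_2,A_3,A_4)=\tfrac12(1,1,1,1)+\sqrt\theta\,(-3,-1,1,3).$$
Then $\Delta A_m=0$ for $m\equiv2,3$ and $\Delta A_m=\pm8\sqrt\theta$ for $m\equiv0,1\pmod4$. Introduce
$$I_m=A_m+\nu p_m,\qquad\vartheta_m=A_m\tau+\varphi_m+\pi\,\mathbf 1_{m\equiv0,1},\qquad\sigma=\nu\tau .$$
The new Hamiltonian is $\nu^{-2}(H^{(0)}+R_0-A\cdot I)$. Up to a constant it equals
$$\tfrac12|p|^2-\sum_{\rm blocks}V+\sum_{m\equiv0,1}\cos(\Delta\varphi_m\pm\Omega\sigma)+R_1,\qquad\Omega=8\sqrt\theta/\nu .$$
By (6) and (10), $\nabla R_1=O(\sqrt\theta+g/\theta^2)$ on a fixed complex neighbourhood of the region $\|p\|_\infty\le P+2$ with real angles.

Let $f(\varphi,\sigma)$ be minus the zero-mean primitive in $\sigma$ of the oscillating sum. Then $\nabla f=O(1/\Omega)=O(\sqrt\theta)$, and the components of $\nabla f$ sum to zero. The canonical substitution $p\to p+\nabla f$ removes the oscillating sum and leaves $\sum_mp_m$ unchanged. We obtain (9) with $L=N/2$, and the gradient and Hessian of $R$ are $O(\sqrt\theta+g/\theta^2)$. For small $\theta_0$ and $c_0$ the Proposition applies.

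Its solutions give orbits of $F$ with total norm $\sum_mA_m=N$ and with $|\psi_n|^2\le1$. One step of $F$ advances $\sigma$ by $\nu g$, and the angular velocities are bounded. The solutions are therefore separated at some integer time. Since $\mathcal T_\tau$ and $\hat W$ are uniformly bi-Lipschitz, they are separated by a fixed amount in $\psi$. For arbitrarily large $t$ we thus have $\exp(\frac12h_0\nu gNt)$ separated orbit segments of length $t$.

Along these segments the Hessian of $K$ is bounded by an absolute constant. Hence
$$\|DF^k\|\le C_{\theta,N}\,e^{C\nu gk}\tag{11}$$
on every subsegment of length $k$.

We now use Misiurewicz's construction [12, proof of Theorem 8.6]. Given separated sets of orbit segments, it produces an invariant weak limit of their empirical measures whose entropy is at least their exponential growth rate. The amplitude bound and (11) are closed conditions, so they hold on the support of this limit. Some ergodic component $\mu$ has entropy at least $\frac14h_0\nu gN$.

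Equation (11) gives the upper bound on $\Lambda_1$. Ruelle's inequality [13] bounds $h_\mu$ by the sum of the positive exponents. At most $2N$ exponents are positive, which completes (7) and gives $\kappa\ge\kappa_0$.

Finally, the exponents below $c_1g\theta/4$ contribute at most $c_1g\theta N/2$ to the sum. At least $c_1N/2C_1=2N\kappa_0$ exponents are therefore no smaller than $c_1g\theta/4\ge\kappa_0\Lambda_1$. This proves (8). ∎

## VI. Conclusion

The quasiperiodic and disordered circuits share the same localization length, but they differ at first order in $g$. The quasiperiodic one has an exact ladder of resonances, and its finite-time spectrum obeys single-parameter scaling at every $\xi$. However small $\xi$ is, it supports extensive chaos with rate $ge^{-1/\xi}$ and with $\kappa\ge\kappa_0$. On a disordered ring of fixed size, no invariant state has exponents of that order as $g\to0$. Strong localization therefore never forces SRN scaling on all states of the quasiperiodic circuit. The property responsible is the linearity of the phases in $n$.

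We have not evaluated the constants in Theorem 2, and we have not proved a lower bound on the infinite-time exponents of the thermal state. In particular, our results are compatible with the decrease of the thermal $\kappa$ at small $\xi$ reported in Ref. [3]. Theorem 1 suggests that this decrease is a property of the $g$-independent Hamiltonian $H^{(0)}$, which could be tested by computing its thermal spectrum directly.

## Appendix A: Extensive chaos in weakly interacting rotor blocks

We use action minimization with a calibrating function, as in Mather theory [14], and homoclinic loops as in Refs. [9,10]. The additional difficulty is that each block has neutral directions, along which the other blocks could drive it away over long times. We therefore do not prescribe a symbol sequence. Instead we add to the action a small multiple of the edit distance to a target sequence, in the spirit of Ekeland's principle [15]. This penalty turns out to exert no force on the minimizer.

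### 1. Geometry of one block

Put
$$x=\tfrac12(\varphi_1-\varphi_2-\varphi_3+\varphi_4),\qquad y=\tfrac12(\varphi_1-3\varphi_2+3\varphi_3-\varphi_4),\qquad w=(x,y).$$
Let $z$ be the orthogonal projection of $\varphi$ onto the plane $x=y=0$. This plane contains $(1,1,1,1)$. Then
$$|\dot\varphi|^2=\dot x^2+\dot y^2/5+|\dot z|^2,\qquad V=2-2\cos x\cos y .$$

The zeros of $V$ form the lattice $Z$ generated by $(\pi,\pm\pi)$, which is the image of $2\pi\mathbb Z^4$. We call the maxima of $V$ *peaks* and the lines $x\in\pi\mathbb Z$ *columns*. A *gate* is a closed vertical segment of length $2\pi$ centred at a point of $Z$. Its ends are peaks.

Lengths of curves refer to the Jacobi metric $2V(dx^2+dy^2/5)$, with distance $d$. A *crossing* is a curve from one column to the next. Let $\ell$ be the minimal length of a crossing, which is attained by compactness.

**Lemma 4.** *Every shortest crossing has an endpoint in $Z$, and neither endpoint is a peak.*

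*Proof.* Take a shortest crossing from $x=0$ to $x=\pi$. Its interior lies in the open strip. By Maupertuis' principle it is a zero-energy solution of
$$\ddot x=2\sin x\cos y,\qquad\ddot y=10\cos x\sin y,$$
and $\dot y=0$ at any endpoint outside $Z$.

If an endpoint were a peak, the crossing would be horizontal, with length $4\sqrt2$. The diagonal $y=x$ has the smaller length $4\sqrt{6/5}$, so this is impossible.

Suppose now that neither endpoint is in $Z$. The crossing cannot meet a line $y\in\pi\mathbb Z$. A tangency would force it to coincide with that line. At a transversal intersection, reflecting one part would give a minimizer with a corner. By symmetry we may thus assume $0<y<\pi$.

We claim that $u=y-x$ stays positive up to and including the first time at which $x=\pi/2$. Until then $\ddot y\ge0$, so $y$ is nondecreasing. If $u$ had a first zero at a time $t_1$ in this interval, then $0\le x\le y\le\pi/2$ on $[0,t_1]$. Hence
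$$\ddot u=6\sin u+4\sin(x+y)\ge6\sin u\ge0 .$$
Convexity gives $\dot u\le0$ on $[0,t_1]$, so $\frac12\dot u^2-6(1-\cos u)$ is nonincreasing there. At time 0 this quantity equals $-4(1-\cos y(0))<0$, while at $t_1$ it is nonnegative. This contradiction proves the claim.

Thus $y>\pi/2$ at the first passage through $x=\pi/2$. By the symmetry $(x,y)\mapsto(\pi-x,\pi-y)$, we have $y<\pi/2$ at the last passage.

Replace $y$ by $\min(y,\pi/2)$ before the first passage and by $\max(y,\pi/2)$ after the last. Neither $V$ nor the speed increases. The two pieces now meet at $(\pi/2,\pi/2)$. Discarding the part between them gives a shorter crossing, which is a contradiction. ∎

For $\pi n\le x\le\pi(n+1)$ define
$$S(w)=n\ell+\min\{\ell,\ d(w,\{x=\pi n\})\}.$$
This function is continuous and 1-Lipschitz for $d$, and translations by $Z$ change it by constants. The *excess* of a path on a time interval $J$ is
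$$E(J)=\int_J\big(\tfrac12|\dot\varphi|^2+V\big)\,d\sigma-[S(w)]_J .$$
It is additive and invariant under shifts by $2\pi\mathbb Z^4$. It dominates the nonnegative *geometric excess*, defined as the length minus $[S]_J$. Since $\sqrt{2V}\le2\sqrt2$,
$$\tfrac14\int_J|\dot\varphi|^2\le E(J)+8|J|,\qquad\int_J|\dot\varphi|\le E(J)+9|J| .\tag{A1}$$

We need two consequences of Lemma 4.

**(G1)** *For all $\varepsilon,E_0>0$ there is $T_1$ such that any path with excess at most $E_0$ on an interval of length $T_1$ comes within Euclidean distance $\varepsilon$ of $Z$.*

By compactness and Lemma 4, a crossing that avoids this neighbourhood of $Z$ has length at least $\ell+\varepsilon_1$ for some $\varepsilon_1>0$. A path avoiding it thus completes at most $E_0/\varepsilon_1$ forward crossings, which bounds $[S]_J$. On such a path $V$ is bounded below, so the bound on $E(J)$ bounds $|J|$.

**(G2)** *There are $\delta_0,d_1>0$ such that a curve from $Z$ to $Z$ with geometric excess at most $\delta_0$ stays at Euclidean distance at least $d_1$ from the peaks. Each time it reaches a different gate, that gate lies in the next column to the right.*

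After passing through a peak, a curve either ends no further to the right or reaches the next column. Its geometric excess is at least $d(\text{peak},Z)$ in the first case and $d(\text{peak},\text{next column})-\ell$ in the second. Both numbers are positive, the second by Lemma 4. Inserting a short detour extends the bound to curves passing near a peak.

Moving one column to the left costs at least $2\ell$. Changing gates within a column, while staying away from the peaks, costs a fixed positive amount. This proves (G2).

### 2. The penalized action

Compose $R$ with a smooth cutoff in each $p_m$ that is the identity on $[-P,P]$ and takes values in $[-P-1,P+1]$. The bounds on $R$ become global, with $\eta$ replaced by $C\eta$ for an absolute $C$. The Hessian is symmetric, so its Euclidean operator norm is also at most $C\eta$. Thus $K$ is uniformly convex in $p$, and its Lagrangian is
$$\tfrac12|\dot\varphi|^2+\sum_{\rm blocks}V-\tilde R(\dot\varphi,\varphi,\sigma).$$
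The Legendre transform gives $\partial_{\dot\varphi}\tilde R=\partial_pR$ and $\partial_\varphi\tilde R=\partial_\varphi R$. Every first derivative of $\tilde R$ is therefore $O(\eta)$.

Let $T=nT_0$, with $T_0$ chosen below. Assign to each block a *target* word of $2n$ letters, made of $n$ pairs, each equal to $+-$ or $-+$.

We say that an interval $[\sigma,\sigma']$ *reads* the letter $\pm$ if $w(\sigma)$ lies in some gate $G$ and $w(\sigma')$ lies in $G+(\pi,\pm\pi)$. Let $r$ be the greatest length of a subsequence of the target that is read, in order, by intervals with disjoint interiors. Gates are closed, so $r$ is upper semicontinuous under uniform convergence. Put $k=[x(T)-x(0)]/\pi$.

For a small $\gamma>0$, we minimize
$$\mathcal F=\sum_{\rm blocks}\big(E([0,T])+\gamma k-2\gamma r\big)-\int_0^T\tilde R\,d\sigma\tag{A2}$$
over $H^1$ paths with $w(0),w(T)\in Z$ in every block. The functional is coercive modulo lattice shifts and weakly lower semicontinuous, so a minimizer exists.

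Fix one block of the minimizer and an interval $J$ with $|J|\ge1$. Replace the path on $J$ by another with the same endpoints modulo $2\pi\mathbb Z^4$ and with excess $E'(J)$. Shift the rest of that block's path accordingly.

Reading intervals disjoint from $J$ survive, and at most $2+\pi^{-1}\int_J|\dot\varphi|$ of the chosen ones meet $J$. The changes in $k$ and in $\int\tilde R$ are controlled by (A1). Minimality therefore gives
$$E(J)\le E'(J)+C(\gamma+\eta)\big(|J|+E(J)+E'(J)\big).\tag{A3}$$
The constant does not depend on $L$, $T$ or the targets.

### 3. Minimizers are orbits

First compare with a path that moves to a point of $2\pi\mathbb Z^4$, rests there, and then moves to the required endpoint. This competitor has bounded excess. By (A3) there is an absolute $E_0$ such that
$$E(J)\le E_0\quad\text{whenever }1\le|J|\le c/(\gamma+\eta).\tag{A4}$$

Fix a small $\varepsilon$, take $T_1\ge1$ from (G1), and put $T_2=T_1+2/\varepsilon$. Choose $\gamma$ so small that $\gamma T_2\le c\varepsilon$. We will take $\eta\le\gamma$ and $T_0\ge T_2$.

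By (A4) and (G1), we can partition $[0,T]$ into intervals of lengths between $1/\varepsilon$ and $T_2$, at whose ends $w$ is within $\varepsilon$ of $Z$. On each interval we use a better competitor. It moves $w$ to $Z$ in the first unit of time, rests, and in the last unit moves to the required endpoint modulo $Z$.

Meanwhile $z$ moves linearly over the whole interval. A bounded displacement of $z$ suffices to match the endpoint modulo $2\pi\mathbb Z^4$, because this lattice meets the $z$-plane in a lattice of rank two. The competitor has excess $O(\varepsilon)$. By (A3), so does the minimizer on each interval of the partition.

At each partition time, insert a short round trip to the nearby point of $Z$. For a sufficiently small absolute $\varepsilon$, every resulting piece has geometric excess at most $\delta_0/2$. By (G2), $w$ visits gates $G_0,\dots,G_k$ in successive columns and never returns to an earlier gate.

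The displacements between these gates define a *word* of $k$ letters. A displacement other than $(\pi,\pm\pi)$ counts as a third letter. The number $r$ equals the length of a longest common subsequence of this word and the target.

The word is stable under small changes of the path. Whenever $w$ is close to a column, we may insert one more horizontal round trip to that column and still apply (G2). Its turning point must then lie in the corresponding $G_i$, at distance at least $d_1$ from the ends.

Hence there is an absolute $d_2>0$ with the following property. Any path within $d_2$ of $w$, and with the same endpoints, meets the $i$th column only in $G_i$. Its first hitting times of the columns read the same letters, so its value of $r$ is no smaller.

It follows that the minimizer of (A2) is a local minimizer of the unpenalized action with $w(0)$ and $w(T)$ fixed. It therefore solves Hamilton's equations for the cut-off Hamiltonian. Since $z(0)$ is free, the natural boundary condition gives $\sum_mp_m(0)=0$.

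We also have $|p_m-\dot\varphi_m|\le C\eta$ and $|\dot p_m|\le C$. By (A1) and (A4), $\int|\dot\varphi_m|^2\le C$ on every unit interval. Thus $|p_m|$ is bounded by an absolute constant, which we take as $P$. The cutoff is inactive, and the minimizer is a solution of (9).

### 4. Counting the orbits

Fold a shortest crossing into $0\le y\le\pi$ by reflections. By Lemma 4 and symmetry, we may take it to run from $(0,0)$ to a point $(\pi,y_1)$ with $y_1>0$. Followed by its mirror image in $x=\pi$, it reaches $(2\pi,0)$ and reads $+-$. The reflection of this curve in $y=0$ reads $-+$. Both curves have zero geometric excess.

Let $\varepsilon_*>0$ be an absolute constant, fixed below. Traverse either curve with zero-energy speed outside small neighbourhoods of $Z$, and along straight segments through the points of $Z$ inside them. For a sufficiently large $T_0$ this gives a path of duration $T_0$ and excess at most $\gamma\varepsilon_*$. Concatenating such paths realizes any target with $k=r=2n$.

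By periodicity in the angles,
$$|\tilde R(\dot\varphi,\varphi,\sigma)-\tilde R(0,0,\sigma)|\le C\eta\sum_m(1+|\dot\varphi_m|).$$
By (A1) and (A4), the integral of the right side is at most $C\eta LT$ for both the trial path and the minimizer. Our last choice of constants is $\eta\le c\gamma\varepsilon_*/T_0$. Comparing the two values of $\mathcal F$ and using $E\ge0$ gives
$$\sum_{\rm blocks}\big[(k-r)+(2n-r)\big]\le2\varepsilon_*M,\qquad M=nL .$$

Thus the concatenated targets are obtained from the concatenated words of the minimizer by at most $2\varepsilon_*M$ deletions and insertions. The words have total length at most $3M$. Counting the positions of the edits and the inserted letters shows that one tuple of words can arise from at most
$$\exp\big[C\varepsilon_*\ln(1/\varepsilon_*)\,M\big]\le2^{M/2}$$
tuples of targets, if $\varepsilon_*$ is small enough. There are $2^M$ tuples of targets, so the minimizers realize at least $2^{M/2}$ different tuples of words.

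Finally, suppose that the angles of two minimizers stay within a sufficiently small absolute $d_0$ of each other modulo $2\pi$. In each block, suitable lifts then stay within $d_2$ and have the same endpoints in $Z$, so their words agree. Minimizers with different words are therefore $d_0$-separated. This proves the Proposition with $h_0=\ln2/(2T_0)$. ∎
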